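# A short proof of the packing theorem for odd $T$-joins with at most two terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdi and Guenin proved that an Eulerian signed graft with at most two terminals packs unless it has $\widetilde{K_5}$ or $F_7$ as a minor. We give a short proof that needs nothing beyond Menger's theorem. Connectivity is recorded by an orientation and parity by a bidirection, and the two are combined as in the two-commodity flow theorem. This reduces the case of two terminals to the case of none, and $F_7$ arises in just one way.

## 1. The main result

Graphs may have loops and parallel edges. We identify paths, trails and circuits with their edge sets, and *disjoint* edge sets are ones with no common edge. A *cycle* is a disjoint union of circuits.

A *signed graft* $(G,\Sigma,T)$ consists of a graph $G$, a set $\Sigma$ of edges, and a set $T$ of an even number of vertices, the *terminals*. If $T=\emptyset$ we call it a *signed graph*. An edge or edge set is *odd* if it meets $\Sigma$ an odd number of times, and *even* otherwise. A *$T$-join* is an edge set whose vertices of odd degree are exactly the terminals. For $U\subseteq V(G)$, we call $\delta(U)$ a *$T$-cut* if $|U\cap T|$ is odd, and we call $\Sigma\triangle\delta(U)$ a *signature* if $|U\cap T|$ is even. For $T=\{s,t\}$ we speak of $st$-joins and $st$-cuts.

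Write $\nu$ for the largest number of disjoint odd $T$-joins, and $\tau$ for the smallest size of a $T$-cut or signature. Every $T$-cut and every signature meets every odd $T$-join an odd number of times, so $\nu\le\tau$. The signed graft *packs* if $\nu=\tau$. It is *Eulerian* if the non-terminals have even degree and the degree of each terminal has the parity of $|\Sigma|$. All $T$-cuts and signatures then have sizes of that parity.

To *switch* at $U$ is to replace $\Sigma$ by $\Sigma\triangle\delta(U)$. This is called *resigning* when $|U\cap T|$ is even. *Minors* are formed by resigning, deleting edges, contracting even edges, and discarding isolated non-terminals. The vertex created by a contraction is a terminal when exactly one of the two merged vertices was. Two signed grafts play a special role.

- $\widetilde{K_5}$ is $K_5$ with all edges odd and no terminals.
- $F_7$ has vertices $s,p,p',t$ and terminals $s,t$. It has an even edge $st$, and each of the pairs $sp$, $pp'$, $p't$ is joined by one odd and one even edge. Its minimal odd $st$-joins are the lines of the Fano plane.

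**Theorem 1.1** (Abdi and Guenin [1]). *Every Eulerian signed graft with $|T|\le 2$ and with no $\widetilde{K_5}$ or $F_7$ minor packs.*

For an edge $\Omega$, let $G+2\Omega$ be obtained by adding two edges parallel to $\Omega$ and of the same parity. We call this *tripling* $\Omega$. It preserves the Eulerian property. It also creates no $\widetilde{K_5}$ or $F_7$ minor, as these have no loops and no parallel edges of equal parity.

### 1.1. Earlier work

Geelen and Guenin [4] proved the case $T=\emptyset$, and Guenin [5] proved the fractional version of theorem 1.1. The proof in [1] classifies near-packings into several kinds of $\Omega$-systems, treats each kind separately, and relies on the two-paths theorem. The proof below uses neither this classification nor the two-paths theorem, and it assumes no result from these papers.

Several ideas are borrowed.

- Tripling edges until a counterexample begins to pack comes from [4], and is also used in [1].
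- Section 7 is the argument of [4] in condensed form. It includes a lemma of Schrijver [9] and an application of Menger's theorem taken from [1].
- Lemma 3.1 is a signed form of the half-sum and half-difference argument for two-commodity flows (Sakarovitch [8], Seymour [10]).
- Lemma 3.2 is a tree-growing argument of the kind used for matchings. The quantity $\mu(Z)/2$ defined below is the bound in the min-max theorem for odd closed trails through a root; see [3] and [7, §2].

Odd trails have also been studied through bidirected graphs in [2], and by converting closed trails into $st$-trails in [6]. What is new here is the reduction in sections 4–6.

## 2. Organization of the proof

### 2.1. Flows and splittings

Every edge has two half-edges. We regard an *orientation* $g$ as giving the sign $+1$ to each tail and $-1$ to each head. A *bidirection* $h$ gives signs $\pm1$ to the half-edges so that the two signs of an edge agree exactly when the edge is odd. The *excess* $g(v)$, or $h(v)$, is the sum of the signs at $v$. When we switch at $U$ we also negate the signs of $h$ at the vertices of $U$, so that $h$ remains a bidirection.

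A trail is *coherent* in $h$ if, each time it passes through a vertex, the two half-edges it uses have opposite signs. Any trail can be bidirected coherently with a prescribed first sign. The last sign then equals the first exactly when the trail is odd. In particular:

- an even circuit can be bidirected with excess $0$ everywhere;
- an odd circuit can be bidirected with excess $2$, or $-2$, at any chosen vertex, and $0$ elsewhere.

A *splitting* is a pair $(\mathcal D,h)$, where $\mathcal D$ is a family of disjoint odd circuits and $h$ is a bidirection of the remaining edges. We always write $D$ for the union of $\mathcal D$.

Let $T=\{s,t\}$. A splitting has *type* $(a,b)$ if $h(s)=a$, $h(t)=b$, and all other excesses are $0$. A *$k$-flow* is an orientation of all the edges with excess $k$ at $s$, $-k$ at $t$, and $0$ elsewhere. Let $\lambda(G)$ be the smallest size of an $st$-cut.

Suppose that the non-terminals have even degree and $\deg(s)\equiv k \pmod 2$. Then every $st$-cut has the parity of $k$. Moreover, for $k\geq 0$, there is a $k$-flow if and only if $\lambda(G)\ge k$, because the complement of $k$ disjoint $st$-paths is a cycle. These degree conditions hold in $G$ and in $G\setminus D$ for every splitting of type $(k,b)$.

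Take $Z\subseteq V(G)$. An edge is *inner* if it is even and has both ends in $Z$, and *outer* otherwise. The *border* of $Z$ consists of the half-edges of outer edges that lie at vertices of $Z$. Let $\mu(Z)$ be its size. The two signs of an inner edge cancel, so every splitting satisfies
$$\sum_{v\in Z}h(v)\le\mu(Z).\tag{1}$$
The splitting *saturates* $Z$ if no circuit of $\mathcal D$ has a vertex in $Z$ and $h=+1$ on the whole border. In that case (1) is an equality. We call $Z$ a *core* if it contains $s$ and $t$ and is connected by its inner edges.

### 2.2. Outline of the proof

Theorem 1.1 follows from five propositions.

**Proposition 2.1** ([4]). *Every Eulerian signed graph with no $\widetilde{K_5}$ minor packs.*

In the other four, $T=\{s,t\}$. The first describes the splitting we aim for.

**Proposition 2.2.** *Let $0\le m\le k$. Suppose a splitting of type $(k,k-2m)$ has at least $m$ circuits and $\lambda(G\setminus D)\ge k$. Then $\nu\ge k$.*

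Call $k$ *eligible* if the signed graft is Eulerian, $1\le k\le\tau$, and $k\equiv|\Sigma| \pmod 2$.

**Proposition 2.3.** *Suppose $k$ is eligible and there is a splitting of type $(k,k)$. Then either $\nu\ge k$, or some odd $st$-join can be deleted so as to leave $\tau\ge k-1$.*

**Proposition 2.4.** *Suppose $k$ is eligible, there is no splitting of type $(k,k)$, and there is no $\widetilde{K_5}$ minor. Then, after resigning, there are an integer $m$ with $1\le m\le k$ and a splitting of type $(k,k-2m)$ that saturates a core and has at least $m$ circuits.*

**Proposition 2.5.** *Suppose $\lambda(G)\ge k$ and there is no $F_7$ minor. Let $Z$ be a core, and let $b,m$ be integers. If some splitting of type $(k,b)$ with at least $m$ circuits saturates $Z$, then it can be chosen so that also $\lambda(G\setminus D)\ge k$.*

*Proof of theorem 1.1.* By proposition 2.1 we may assume $T=\{s,t\}$. It suffices to prove that $\nu\ge k$ for every eligible $k$, which we do by induction on $k$.

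If there is a splitting of type $(k,k)$, apply proposition 2.3. Deleting an odd $st$-join leaves an Eulerian signed graft and changes the parity of $|\Sigma|$. So in the second outcome the remainder has $k-1$ disjoint odd $st$-joins, by induction or because $k=1$.

If there is no such splitting, apply propositions 2.4, 2.5 and 2.2 in turn. ∎

### 2.3. Organization of the paper

Section 3 contains two lemmas on bidirections and the proof of proposition 2.2. Propositions 2.3, 2.4 and 2.5 are proved in §4, §5 and §6. Proposition 2.1 is proved in §7, which is independent of §§3–6.

## 3. Preliminaries for splittings

### 3.1. The mixing lemma

Let $g$ be an orientation and $h$ a bidirection of the same graph. Their *mix* is the following digraph. Replace every vertex $v$ by two vertices $v^+,v^-$. Attach a half-edge at $v$ to $v^+$ if its signs in $g$ and $h$ agree, and to $v^-$ otherwise. Direct the edges according to $g$. For a vertex set $Z$, write $Z^\pm=\{v^\pm:v\in Z\}$.

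**Lemma 3.1.** *The mix has the following properties.*

1. *The excess of $v^\pm$ is $\frac12(g(v)\pm h(v))$.*
2. *A dipath from $u^\alpha$ to $v^\beta$ is a $uv$-trail of the original graph, directed in $g$ and coherent in $h$. It is odd exactly when $\alpha\ne\beta$.*
3. *If $h=+1$ on the border of $Z$, then no outer edge has its head in $Z^+$ or its tail in $Z^-$. Every inner edge has both ends in $Z^+$ or both in $Z^-$.*

*Proof.* Part (1) is immediate. The superscript of a half-edge is the product of its two signs. Hence an edge joins equal superscripts exactly when it is even. Two half-edges with the same superscript and opposite signs in $g$ have opposite signs in $h$. This gives (2) and the last assertion of (3). Finally, a head in $Z^+$ or a tail in $Z^-$ has sign $-1$ in $h$. ∎

We apply the lemma together with *flow decomposition*: the arcs of a digraph can be partitioned into directed circuits and dipaths, with $e$ dipaths starting at each vertex of excess $e>0$ and $e$ dipaths ending at each vertex of excess $-e<0$.

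*Proof of proposition 2.2.* Mix $h$ with a $k$-flow of $G\setminus D$. The excesses of $s^+,t^+,t^-$ are $k,\,-m,\,-(k-m)$, and all others are $0$. We obtain $k$ disjoint $st$-trails, exactly $m$ of which are even. Add a different circuit of $\mathcal D$ to each even one. ∎

### 3.2. The augmenting lemma

**Lemma 3.2.** *Let $(\mathcal D,h)$ be a splitting and $t$ a vertex. Then one of the following holds:*

1. *there is a splitting with at least $|\mathcal D|-1$ circuits whose excess is $h(t)+2$ at $t$ and $h(v)$ at every $v\neq t$;*
2. *after switching at a set not containing $t$, the splitting $(\mathcal D,h)$ saturates a set $Z\ni t$ that is connected by its inner edges.*

*Proof.* Take a largest tree $S$ of $G\setminus D$ containing $t$ such that, after switching at some subset of $V(S)-\{t\}$, every edge of $S$ is even and has sign $+1$ at its end farther from $t$. Perform this switching and let $Z=V(S)$.

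Negating $h$ on the path of $S$ from a vertex $w$ to $t$ moves two units of excess from $w$ to $t$. So to obtain (1), it suffices to raise the excess of one vertex $w\in Z$ by $2$ without disturbing that path, losing at most one circuit. The switching can be undone afterwards.

If a circuit of $\mathcal D$ passes through some $w\in Z$, remove it from $\mathcal D$ and bidirect it with excess $2$ at $w$.

Next suppose an edge $e$ has a border half-edge of sign $-1$. If its other end were outside $Z$, we could add $e$ to $S$, after switching at that end if necessary. So $e$ is odd, has both ends in $Z$, and has both signs $-1$. The circuit in $S\cup\{e\}$ is odd. It contributes $-2$ to the excess of its vertex $w$ nearest to $t$, and $0$ elsewhere. Move this circuit into $\mathcal D$.

If neither situation occurs, then (2) holds. ∎

## 4. Splittings of type $(k,k)$

*Proof of proposition 2.3.* Choose a splitting of type $(k,k)$ with the fewest circuits, say $C_1,\dots,C_q$.

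**Claim 1.** *The circuits $C_i$ are vertex-disjoint, and no coherent trail of $G\setminus D$ joins two of them.*

*Proof.* If two circuits share a vertex, bidirect them with excesses $2$ and $-2$ there. If a coherent trail joins two circuits, negate $h$ on it. This changes the excess by $\pm2$ at each end, and we bidirect the two circuits to cancel these changes. Either way we get a splitting of type $(k,k)$ with fewer circuits. ◇

Add an odd loop $\ell_i$ at a vertex $v_i$ of each $C_i$. Extend $h$ so that $C_i$ contributes $2$ and $\ell_i$ contributes $-2$ at $v_i$, with no contribution elsewhere. Mix $h$ with a $k$-flow of the enlarged graph. The only non-zero excesses are $k$ at $s^+$ and $-k$ at $t^-$. Hence there are disjoint coherent odd $st$-trails $L_1,\dots,L_k$, each beginning and ending with the sign $+1$. By claim 1, each of them visits at most one of the circuits $C_i$.

Suppose every $L_j$ uses an added loop, say $\ell_j\in L_j$. Then $L_j$ is the only one of these trails that visits $C_j$. So the sets $(L_j-\{\ell_j\})\triangle C_j$ are $k$ disjoint odd $st$-joins of $G$.

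We may therefore assume that $L=L_1$ uses no added loop. The other trails show that $\lambda(G\setminus L)\ge k-1$. Let $A$ be obtained from $E(G)$ by removing $L$ and every $C_i$ that $L$ does not visit. On $A$, the bidirection $h$ has excess $k-1$ at $s$ and at $t$ and $0$ elsewhere, apart from an additional $2$ at no more than one vertex.

Take a signature $B=\Sigma\triangle\delta(U)$, where we may assume $s,t\notin U$. After switching at $U$, the total excess on $A$ is at least $2(k-1)-2$. Only the edges of $B$ contribute to this total, each at most $2$. Thus $|B-L|\ge k-2$. Since $|B-L|\equiv k-1\pmod 2$, we get $|B-L|\ge k-1$. ∎

## 5. Saturating a core

*Proof of proposition 2.4.* Bidirect $k$ disjoint $st$-paths coherently, each with first sign $+1$. Partition the remaining edges into circuits, bidirect the even ones with excess $0$, and set the odd ones aside. This gives a splitting of type $(k,b)$ with $|b|\le k$.

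Now choose a splitting $(\mathcal D_0,h_0)$ of type $(k,b)$ with $b\le k$ and $b$ maximum. By parity and the hypothesis, $b=k-2m$ with $1\le m\le k$. Outcome (2) of lemma 3.2 must hold at $t$. Let $Z$ be the set it provides, and perform the switching.

If $s\notin Z$, then $k\le|\delta(Z)|\le\mu(Z)\leq b$. If $s\in Z$ and $s$ was switched, then $0\le\mu(Z)=b-k$. Both are impossible. So the switching is a resigning, $Z$ is a core, and $\mu(Z)=k+b=2(k-m)$.

Contract a spanning tree of inner edges of $Z$ to a vertex $z$, and delete the other inner edges. The resulting minor $G'$ has no terminals and is Eulerian, with $\deg(z)=\mu(Z)$. Its signatures are signatures of $G$. By proposition 2.1, $G'$ has $k$ disjoint odd circuits.

Consider the splittings $(\mathcal D,h)$ of $G'$ that have excess $0$ away from $z$ and satisfy
$$\tfrac12h(z)+|\mathcal D|\ge k.\tag{2}$$
One exists: extend the $k$ odd circuits to a partition of $E(G')$ into circuits, and bidirect the even ones with excess $0$. Choose one with $h(z)$ maximum.

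By lemma 3.2, after switching away from $z$, this splitting saturates a set $Z'\ni z$. Thus $h(z)=\mu(Z')$. On the other hand, $(\mathcal D_0,h_0)$ induces a splitting of $G'$ with excess $\mu(Z)$ at $z$ and $0$ elsewhere. Applying (1) to it and to $Z'$ gives
$$\deg(z)=\mu(Z)\le\mu(Z')=h(z).$$
So every half-edge at $z$ has sign $+1$, and no circuit of $\mathcal D$ passes through $z$. By (2), $|\mathcal D|\ge m$.

Undo the switching in $G'$. In $G$, use $(\mathcal D,h)$ on the outer edges and $h_0$ on the inner edges. Since $h$ and $h_0$ agree on the border, this is a splitting of type $(k,k-2m)$ that saturates $Z$. ∎

## 6. Finding $F_7$

In this section we prove proposition 2.5.

### 6.1. An extremal counterexample

Call a splitting *admissible* if it has type $(k,b)$, saturates $Z$, and has at least $m$ circuits. Suppose the proposition is false. Choose a counterexample, over all signed grafts and all $m$, with the fewest outer edges.

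Tripling an inner edge does not change which families $\mathcal D$ occur in admissible splittings. In one direction, give the two new edges opposite signs at each end. In the other, replace the signs on the inner edges by those of an admissible splitting of $G$; this is allowed because the border signs are all $+1$.

The inner edges contain an $st$-path, so tripling them sufficiently often makes $\lambda(G\setminus D)\ge k$. We may therefore assume that, for some inner edge $\Omega$, the graph $G+2\Omega$ is not a counterexample. Thus $G$ has an admissible splitting $(\mathcal D,h)$, fixed from now on, with
$$\lambda\bigl((G+2\Omega)\setminus D\bigr)\ge k>\lambda(G\setminus D).$$
By parity, $\lambda(G\setminus D)=k-2$, and every minimum $st$-cut of $G\setminus D$ contains $\Omega$.

**Claim 1.** *If $C$ is a circuit of any admissible splitting, then $\lambda(G\setminus C)<k$.*

*Proof.* Otherwise apply the proposition to $G\setminus C$ and $m-1$, and add $C$ to the resulting family. This shows that $G$ is not a counterexample. ◇

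Let $g$ be a $(k-2)$-flow of $G$ in which every circuit of $\mathcal D$ is directed. Dipaths and reachability refer to $g$ unless stated otherwise. If $A$ is a union of circuits of $\mathcal D$, then $\lambda(G\setminus A)\ge k$ exactly when $G\setminus A$ has a $ts$-dipath. Indeed, reversing such a dipath gives a $k$-flow. If there is none, the vertices that can reach $s$ define a cut of size $k-2$.

Let $U$ be the set of vertices that can reach $s$ in $G\setminus D$, and let $U'$ be the set of vertices reachable from $t$ in $G\setminus D$. These sets are disjoint. No arc of $G\setminus D$ enters $U$ or leaves $U'$. So both sets define minimum $st$-cuts of $G\setminus D$, and hence
$$\Omega\text{ joins }Z\cap U\text{ to }Z\cap U'.\tag{3}$$

For $C\in\mathcal D$, let $N(C)$ be the set of vertices reachable from $t$ in $G\setminus C$, and let $N'(C)$ be the set of vertices that can reach $s$ in $G\setminus C$. By claim 1, $N(C)$ contains $U'$ and avoids $U$, while $N'(C)$ contains $U$ and avoids $U'$. Both contain a vertex of $C$, since $G$ has a $ts$-dipath and every such dipath uses $C$.

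### 6.2. The two ends

The next two claims concern $s$, $U$ and $N$. Their proofs do not use the values of $h(s)$ and $h(t)$. So, after reversing $g$, they also hold for $t$, $U'$ and $N'$.

**Claim 2.** *Let $u\in U-\{s\}$. There are disjoint $su$-trails $W_1,W_2$ in $G[U]\setminus D$, and a $(k-2)$-flow $g'$ of $G\setminus(W_1\cup W_2)$ that agrees with $g$ on $D$ and on all edges not in $G[U]$, with the following properties.*

- *(a) If $u\in Z$, then $W_1$ consists of inner edges.*
- *(b) If $u\notin Z$, then each $W_i$ follows inner edges until it leaves $Z$, and never returns. The set $W_1\cup W_2$ is odd and contributes $0$ to $h(v)$ for every $v\notin Z$.*

*Proof.* Reverse a $us$-dipath of $G\setminus D$; this dipath lies in $G[U]$. Mix the resulting orientation of $G\setminus D$ with $h$. Both $u^+$ and $u^-$ have excess $-1$. In a flow decomposition, let $W_1$ end at $u^+$ and let $W_2$ end at $u^-$.

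No arc enters $U$, so both trails lie in $G[U]$ and start at $s^+$ or $s^-$. Deleting them leaves the required flow $g'$.

By lemma 3.1(3), a dipath ending in $Z^+$ has only inner edges. This gives (a). If $u\notin Z$, the same lemma shows that neither dipath visits $Z^-$ or returns to $Z^+$ after leaving it. So both start at $s^+$, and $W_1$ is even while $W_2$ is odd. They are coherent and their last signs in $h$ are opposite. This gives (b). ◇

**Claim 3.** *Suppose $C\in\mathcal D$ has a vertex in $U$. Then $G[U]$ contains paths $A_1,A_2$ from $Z$ to $V(C)$, with no internal vertex in $Z\cup V(C)$, and $C$ contains a path $B$ joining their ends, such that $A_1\cup B\cup A_2$ is an odd trail and $B$ has no vertex in $N(C)$. The path $B$ may be a single vertex.*

*Proof.* Apply claim 2 to a vertex $u\in V(C)\cap U$. Let $W$ be the set of outer edges of $W_1\cup W_2$. It is odd, and exactly two of its edges meet $Z$. Follow $W_i$ from the edge on which it leaves $Z$ to its first vertex on $C$, and let $A_i$ be a path in this subtrail with the same ends.

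The ends of $A_1$ and $A_2$ divide $C$ into two trails of opposite parities. (If the ends coincide, these are a single vertex and all of $C$.) Let $B$ be the one for which $J=A_1\cup B\cup A_2$ is odd. It suffices to show that $B$ avoids $N(C)$, for then also $B\ne C$.

Let $K=(W\cup C)-J$. This is an odd cycle with no vertex in $Z$. Change the splitting on $W\cup C$ as follows. Bidirect $J$ coherently with both end signs $+1$. Partition $K$ into circuits, bidirect the even ones with excess $0$, and put the odd ones into $\mathcal D$ in place of $C$. There is at least one odd one, and no excess has changed. So the new splitting is admissible, and claim 1 gives $\lambda(G\setminus K)<k$.

Suppose that $B$ has a vertex $w\in N(C)$. We construct a $k$-flow of $G\setminus K$. Start with $g'$, which restricts to a $(k-2)$-flow of $G\setminus(W_1\cup W_2\cup C)$. The remaining edges of $G\setminus K$ are $J$ and the inner edges of $W_1\cup W_2$. They form two disjoint $sw$-trails; direct both towards $w$. Finally, take a $tw$-dipath of $G\setminus C$. It lies in $N(C)$, so it avoids $U$ and is also a dipath of $g'$. Reversing it yields a $k$-flow, a contradiction. ◇

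### 6.3. The minor

Since $G$ has a $ts$-dipath, it has a dipath $R$ from $U'$ to $U$ with no internal vertex in $U\cup U'$. The last arc of $R$ enters $U$, so it lies on a circuit $C\in\mathcal D$. Similarly, the first arc lies on a circuit $C'\in\mathcal D$.

Claim 3 gives $A_1,A_2,B$ for $C$. Its counterpart at $t$ gives $A_1',A_2'$ in $G[U']$ and a subpath $B'$ of $C'$ avoiding $N'(C')$.

**Claim 4.** *There is a tree $B^*\supseteq B'$ that meets $C$ in a subpath, possibly a single vertex, and has no vertex in $V(B)\cup U\cup(Z\cap U')$. Moreover, no internal vertex of $A_1'$ or $A_2'$ lies on $B^*$ or $C$.*

*Proof.* Suppose first that $C=C'$. The ends of $B$ lie in $U$, which $B'$ avoids. The ends of $B'$ lie in $U'$, which $B$ avoids. Two subpaths of a circuit, neither containing an end of the other, are vertex-disjoint. So we may take $B^*=B'$.

Now suppose that $C\ne C'$. As $C$ is directed and meets $U$, we have $V(C)\subseteq N'(C')$. So $C$ avoids $U'$ and $B'$. Likewise $V(C')\subseteq N(C)$. Let $R_0$ be the initial segment of $R$ up to its first vertex on $C$. Then $C'\cup R_0$ is connected and lies in $N(C)$, so it avoids $B$ and $U$. All its vertices in $U'$ lie on $C'$. Obtain $B^*$ by adding to $B'$ a shortest path in $C'\cup R_0$ from $V(B')$ to $V(C)$. ◇

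By claim 2(a) and its counterpart, each of $Z\cap U$ and $Z\cap U'$ is connected by inner edges. Contract these sets to $s$ and $t$. Resign at vertices of the trees $B$ and $B^*$ to make their edges even, and contract them to vertices $p$ and $p'$. By (3), $\Omega$ is now an even edge $st$. We also have three pairs of paths:

- $A_1,A_2$ join $s$ to $p$;
- the two remaining parts of $C$ join $p$ to $p'$;
- $A_1',A_2'$ join $p'$ to $t$.

The two paths in each pair have opposite parities. Different pairs share no vertex other than $p$ and $p'$.

Let $P,P'$ be one of these pairs. The edges of $P'-P$ split into subpaths that meet $P$ only at their two ends. One such subpath $Q$ differs in parity from the segment of $P$ with the same ends, since otherwise $P$ and $P'$ would have equal parity. Keep only $P\cup Q$, and contract all of it except one edge of $Q$ and one edge of that segment. This leaves an odd and an even edge between the ends of $P$.

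These contractions require resigning only at non-terminals, so $\Omega$ stays even. Doing this for all three pairs produces $F_7$. This contradiction proves proposition 2.5. ∎

## 7. The case of no terminals

In this section we prove proposition 2.1, following [4].

### 7.1. Schrijver's lemma

**Lemma 7.1** ([9], see also [4]). *Consider a signed graph in which all edges are odd. Let $x,y$ be adjacent, and let the other vertices be partitioned into stable sets $Y_1,Y_2,Y_3$. Suppose that each $Y_i$ has a vertex $v_i$ adjacent to both $x$ and $y$, and that for $i\ne j$ there is a $v_iv_j$-path $P_{ij}$ within $Y_i\cup Y_j$. Then there is a $\widetilde{K_5}$ minor.*

*Proof.* Take a minor-minimal counterexample. It consists of the three paths and the seven edges $xy,xv_i,yv_i$.

Suppose a vertex of $Y_i$ lies on only one path $P_{ij}$. Then it has degree two, with both neighbours in $Y_j$. Resigning there and contracting its two edges gives a smaller counterexample. So each $P_{ij}$ covers $Y_i\cup Y_j$, and hence $|Y_1|=|Y_2|=|Y_3|$. If these sizes are $1$, we have $\widetilde{K_5}$.

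Otherwise, with indices modulo $3$, let $w_{i+1}$ be the neighbour of $v_i$ on $P_{i,i+1}$. For each $i$, delete the edge of $P_{i-1,i}$ at $v_i$. Resign at $\{x,y,v_1,v_2,v_3\}$. The only even edges are now the three edges $v_iw_{i+1}$; contract them. Each $w_i$ becomes adjacent to $x$ and $y$, and the interior of $P_{ij}$ contains a $w_iw_j$-path. This is a smaller counterexample. ∎

### 7.2. The proof of proposition 2.1

Suppose the proposition is false. Choose the least $k$ for which some Eulerian signed graph $(G,\Sigma)$ with no $\widetilde{K_5}$ minor has $\nu<k\le\tau$ and $|\Sigma|\equiv k\pmod 2$. Write $B(X)=\Sigma\triangle\delta(X)$. The *majority* of three vertex sets consists of the vertices lying in at least two of them.

In any signed graph, consider the following data:

- an odd edge $\Omega=xy$ with $x\ne y$;
- an acyclic union $H$ of three disjoint $xy$-dipaths $P_1,P_2,P_3$ of even edges;
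- disjoint odd cycles $C_4,\dots,C_k$, each disjoint from $H\cup\{\Omega\}$.

A vertex set $X$ avoiding $x$ and $y$ is *light* if $B(X)$ has at most $k-3$ edges outside $H\cup\{\Omega\}$. These must be one edge from each $C_j$. For a light set $X$, we call $\delta(X)\cap H$ a *trace*. The data form a *frame* if

- (F1) no trace is empty, and
- (F2) every $xy$-dipath of $H$ contains a trace.

**Claim 1.** *We may assume that $G$ has a frame.*

*Proof.* Since $\tau\ge1$, there is an odd circuit, so tripling all edges sufficiently often makes $\nu\ge k$. We may thus assume that $G+2\Omega$ has $k$ disjoint odd circuits for some edge $\Omega=xy$.

There are no $k-1$ disjoint odd circuits in $G$, because their complement would be an odd cycle. So all three copies of $\Omega$ are used. The $k$ circuits therefore yield odd circuits $P_i\cup\{\Omega\}$ for $i=1,2,3$ and $C_4,\dots,C_k$ of $G$, disjoint apart from $\Omega$.

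For every odd circuit $C$, the graph $G\setminus C$ has $\nu<k-1$. By parity and the minimality of $k$, some signature $B$ of $G$ satisfies $|B-C|\le k-3$. As $|B|\ge k$, the circuit $C$ is not a loop. In particular $x\ne y$.

Let $B(X_i)$, with $x\notin X_i$, be such a signature for $P_i\cup\{\Omega\}$. It meets every $C_j$, so it misses the other two paths and contains $\Omega$. Thus $X_2$ and $X_3$ agree on $V(P_1)$, and symmetrically for the other paths. Resigning at the majority of $X_1,X_2,X_3$ therefore makes all edges of the three paths even, and $\Omega$ odd.

Direct the paths from $x$ to $y$. After discarding directed circuits and choosing the paths again, their union $H$ is acyclic. Every $xy$-dipath of $H$ is one of the three paths in some partition of $H$, so the previous paragraph gives (F2). A light set with empty trace would give a signature of size at most $k-2$, so (F1) holds. ◇

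Among all frames in minors of $G$, choose one with $|H|$ minimum, and call its graph $G$ from now on. Note that when edges of $H$ are contracted, the light sets that survive are those whose traces avoid the contracted edges.

**Claim 2.** *Let $v\notin\{x,y\}$ lie on at least two of the paths $P_i$, and let $H_v$ be the union of their segments $P_i[x,v]$. Suppose no edge of $H-H_v$ meets $V(H_v)-\{x,v\}$. Then every $xv$-dipath $R$ of $H_v$ contains a trace.*

*Proof.* Suppose not. Delete $R$ and contract $H_v-R$, which is a non-empty union of $xv$-dipaths. What remains of $H$ is an acyclic union of three disjoint $xy$-dipaths. Property (F1) persists because no trace lay within $R$. Each new $xy$-dipath is an old one, or extends to an old one by adding $R$, so (F2) persists. This is a smaller frame. ◇

**Claim 3.** *The paths $P_1,P_2,P_3$ are internally vertex-disjoint.*

*Proof.* Suppose some $v\notin\{x,y\}$ lies on all three. By acyclicity claim 2 applies, and contracting $H-H_v$ gives a smaller frame. So there is no such vertex.

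Now let $v\notin\{x,y\}$ lie on two paths, say $P_1$ and $P_2$, and choose it earliest in a topological order of $H$. By claim 2, each of $P_1[x,v]$ and $P_2[x,v]$ contains a trace.

By Menger's theorem, $H$ has an $xy$-dipath $P$ and a $vy$-dipath $Q$ that share only the vertex $y$. Indeed, a single vertex other than $y$ separating $\{x,v\}$ from $y$ would differ from $x$ and lie on all three paths. Contract $Q$ and replace $H$ by $P_1[x,v]\cup P_2[x,v]\cup P$. These three paths are internally vertex-disjoint. The new traces are exactly the old traces contained in their union, so this is a smaller frame. ◇

Choose light sets $X_i$ with traces in $P_i$, and put $B_i=B(X_i)$. Then $X_i$ avoids $V(P_j)$ for $j\ne i$. Let $Y_i$ consist of the vertices that lie in $X_i$ and in neither of the other two sets, or in both of the others and not in $X_i$. The sets $Y_i$ are pairwise disjoint, and
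$$Y_i\cup Y_j=X_i\triangle X_j,\qquad Y_i\cap V(H)=X_i\cap V(H)\subseteq V(P_i).$$

**Claim 4.** *For $i\ne j$, there is a path $P_{ij}$ from $V(P_i)$ to $V(P_j)$ in $G[Y_i\cup Y_j]\setminus(B_i\cup B_j)$.*

*Proof.* Let $M$ be the union of the components of this graph that meet $V(P_i)$, and suppose that $M$ avoids $V(P_j)$. Since $\delta(Y_i\cup Y_j)=B_i\triangle B_j$, we have $\delta(M)\subseteq B_i\cup B_j$. Hence $B(X_i\triangle M)\subseteq B_i\cup B_j$.

This signature meets each of $C_4,\dots,C_k$ an odd number of times and at most twice, so exactly once. It has no other edge outside $H\cup\{\Omega\}$. Thus $X_i\triangle M$ is light. But it avoids $V(H)$, contradicting (F1). ◇

Resign at the majority of $X_1,X_2,X_3$. This set avoids $V(H)$, so the edges of $H$ stay even and $\Omega$ stays odd. For $\{i,j,l\}=\{1,2,3\}$, the majority agrees with $X_l$ on $Y_i\cup Y_j$. So an edge of $P_{ij}$ is now odd exactly when it lies in $B_l$. As it is not in $B_i$, this happens exactly when it lies in $B_l\triangle B_i=\delta(Y_l\cup Y_i)$, that is, when it joins $Y_i$ to $Y_j$.

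Keep only $\Omega$, $H$ and the three paths $P_{ij}$. Contract the even edges of the $P_{ij}$, each of which lies within a single set $Y_i$. Contract the interior of each $P_i$ to a vertex $v_i$, regarded as a member of $Y_i$. Finally, resign at $\{x,y\}$. All edges are now odd, and lemma 7.1 gives a $\widetilde{K_5}$ minor. This contradiction proves proposition 2.1. ∎
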